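\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\tA}{\tilde{A}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\im}{im}

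\title{The rank of a sparse random triangular matrix over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A_n\in\Mat_n(\F_q)$ be strictly upper-triangular, with iid entries above the diagonal which are nonzero with probability $\beta_n$. For uniform entries, Van Peski showed that the differences $\rank(A_n^{i-1})-\rank(A_n^i)$ have bounded fluctuations, with a discrete joint limit law $\cL_{t,\chi}$. We find the sharp sparsity threshold for this theorem. If $\beta_n\log n\to c\in(0,\infty]$, then the same limit law holds, after suitable centering, if and only if $c\ge c_*(q)$. The constant is an explicit dilogarithmic expression; for instance $c_*(2)=(\log2)^2-(1-\log2)\pi^2/8$. Below the threshold the fluctuations are still bounded, but the corank has a different limit law, in which $\chi$ is multiplied by a positive stable random variable. The proofs express the Jordan type as a random time change of the uniform model, and use a Hamilton--Jacobi equation and a switching argument to find the tail of the time change.
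\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sizes of the Jordan blocks of a strictly upper-triangular matrix $A\in\Mat_n(\F_q)$ form a partition $J(A)$, whose $i$th column has length $J(A)'_i=\rank(A^{i-1})-\rank(A^i)$. When $A$ is uniformly random these columns obey a discrete limit law. We determine how sparse a matrix with iid entries can be before that law fails, and find the law of the corank once it does.

The study of $J(A)$ for uniform $A$ goes back to Kirillov \cite{Kir}, and Borodin \cite{Bor} proved that its rows have Gaussian fluctuations. The columns were treated by Van Peski \cite{VP}. Put $t=1/q$, write $\{x\}$ for the fractional part of $x$, and let $D_\infty$ be the $\ell_\infty$ distance between the laws of two discrete random variables. The main theorem of \cite{VP} says that for uniform $A_n$ and each fixed $k$,
\begin{equation}\label{eq:VP}
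D_\infty\Big(\big(J(A_n)'_i-\floor{\log_qn}\big)_{1\le i\le k},\ \cL_{k,t,q^{\{\log_qn\}}}\Big)\to0.
\end{equation}
Here $\cL_{k,t,\chi}$, for $\chi>0$, consists of the first $k$ coordinates of the random integer sequence $\cL_{t,\chi}$ introduced in \cite{VPlocal}.

These random variables have since been shown to govern cokernels of products of matrices with iid entries (Nguyen--Van Peski \cite{NVP}) and of block triangular matrices (M\'esz\'aros \cite{Mblock}), as well as persistent Betti numbers of uniform triangular matrices \cite{Mpers}. The closest work to ours is M\'esz\'aros \cite{Mtri}, on cokernels of triangular integer matrices with iid entries of a fixed law. For $q$ prime, it extends the case $k=1$ of \eqref{eq:VP} to such entries, with $n$ multiplied by a constant depending on the law. Sparsity has mostly been studied for full square matrices, where the threshold for universality lies at density $\log n/n$; see Jung--Lee--Yu \cite{JLY}, Shen \cite{Shen}, and the references there. For triangular matrices the threshold turns out to have order $1/\log n$.

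\begin{defi}
Fix a prime power $q$, a number $\bar\beta<1$, and a probability measure $\nu$ on $\F_q^\times$ whose support generates $\F_q$ additively (this is automatic for $q$ prime). For $0<\beta\le\bar\beta$ let $\mu_\beta:=(1-\beta)\delta_0+\beta\nu$. For $z\ge1$ and $\theta\ge0$ let
\begin{equation}
H(z):=\int_0^z\frac{\log v}{v-1}\,dv,\qquad
\La(\theta):=(1-e^{-\theta})H(e^\theta),\qquad
c_*(z):=(\log z)^2-\frac{z-1-\log z}{z}H(z).
\end{equation}
\end{defi}

We check in Section \ref{sec:ld} that $c_*$ increases strictly from $c_*(1)=0$. One has $c_*(2)\approx0.1019$. Write $(z;t)_m=\prod_{i=0}^{m-1}(1-zt^i)$. For $0<\gamma\le1$ and $\chi>0$, define a $\Z$-valued random variable $\cS_{\gamma,\chi}$ by
\begin{equation}\label{eq:S}
\Pr(\cS_{\gamma,\chi}=x)=\frac1{(t;t)_\infty}\sum_{m\ge0}\frac{(-1)^mt^{\binom m2}}{(t;t)_m}\exp\big(-(\chi q^{m-x})^\gamma\big).
\end{equation}
For $\gamma=1$ this is the formula for $\cL_{1,t,\chi}$ in \cite{VP}. For $\gamma<1$ it is therefore the law of $\cL_{1,t,\chi\Sigma}$, where $\Sigma$ is a positive stable variable with $\E e^{-u\Sigma}=e^{-u^\gamma}$.

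\begin{thm}\label{thm:main}
Let $A_n\in\Mat_n(\F_q)$ be strictly upper-triangular with iid entries of law $\mu_{\beta_n}$ above the diagonal, where $\beta_n\le\bar\beta$ and $\beta_n\log n\to c\in(0,\infty]$. There are real numbers $\tau_n\to\infty$ such that the following hold with $j_n:=\floor{\log_q\tau_n}$ and $\chi_n:=q^{\{\log_q\tau_n\}}$.
\begin{enumerate}
\item If $c\ge c_*(q)$, then for every $k\ge1$,
\begin{equation}\label{eq:main}
\lim_{n\to\infty}D_\infty\Big(\big(\rank(A_n^{i-1})-\rank(A_n^i)-j_n\big)_{1\le i\le k},\ \cL_{k,t,\chi_n}\Big)=0.
\end{equation}
If $c>c_*(q)$ one may take $\tau_n=n\,\Xi(\mu_{\beta_n})$, with $\Xi$ as in \eqref{eq:Xi} below.
\item If $c<c_*(q)$, let $\gamma\in(0,1)$ solve $c_*(q^\gamma)=c$. Then $\rank(A_n^{i-1})-\rank(A_n^i)-j_n$ is tight for each $i$, and
\begin{equation}\label{eq:frozen}
\lim_{n\to\infty}D_\infty\big(n-\rank(A_n)-j_n,\ \cS_{\gamma,\chi_n}\big)=0.
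\end{equation}
No choice of the sequence $\tau_n$ makes \eqref{eq:main} true, even for $k=1$.
\item If $c<\infty$, then $\beta_nj_n\to(c+\La(\theta))/\theta$, where $\theta=\gamma\log q$ and we set $\gamma=1$ in case \textup{(1)}. If $c=\infty$, then $j_n\sim\log_qn$.
\end{enumerate}
\end{thm}

The constant in part (1) is
\begin{equation}\label{eq:Xi}
\Xi(\mu):=\lim_{m\to\infty}\frac{\E|\ker A_m|}{(q-1)m},
\end{equation}
where the entry law $\mu$ is held fixed in the limit. It equals $1$ for uniform entries, so Theorem \ref{thm:main} contains \eqref{eq:VP}. For $q$ prime, $\Xi$ is $q/(q-1)$ times the constant $\chi_0$ of \cite{Mtri}. If also $\nu$ is uniform, the evaluation given there reads $\Xi(\mu_\beta)=\prod_{i\ge1}\frac{1+(q-1)\rho^i}{1-\rho^i}$ with $\rho=1-\frac{q\beta}{q-1}$. Neither the threshold nor the index $\gamma$ depends on $\nu$.

\begin{rmk}
Two questions are left open. In case (2) we prove tightness of all the columns but identify the limit only for the first. We also do not treat $\beta_n\log n\to0$. Since $\gamma\to0$ as $c\to0$, we expect unbounded fluctuations there, as long as $\beta_nn^2\to\infty$.
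\end{rmk}

The integral formulas of \cite{VP} require uniform entries, and we use \eqref{eq:VP} as an input. In Section \ref{sec:prelimit} we show that the columns evolve, as the matrix grows, like those of the uniform model run by a random clock. A short diagonal block of corank $s$ advances this clock by roughly $q^s$. The total time is thus a sum of many nearly independent random exponentials, as in Derrida's random energy model \cite{Der}. Such sums pass from a law of large numbers to stable fluctuations at a critical number of terms (see Ben Arous--Bogachev--Molchanov \cite{BBM}), and this is the transition in Theorem \ref{thm:main}. To locate it we compute the large deviations of the corank of a short block in Section \ref{sec:ld}. At and below the threshold we need more, namely the limiting ratio of consecutive tail probabilities, and this is also found there. Section \ref{sec:asymptotics} assembles the proof.

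\section{Linear algebra background}\label{sec:background}

Let $A=(a_{ij})_{i,j\ge1}$ be an infinite strictly upper-triangular matrix with iid entries of law $\mu=\mu_\beta$ above the diagonal. For an interval $I$ of positive integers, let $A_I$ be the principal submatrix on $I$ and $s(I)$ its corank. Put $A_m=A_{[1,m]}$, $s_m=s([1,m])$ and $\la'_i(m)=J(A_m)'_i$. When $\beta=\beta_n$, all corners $A_m$ are taken with this same $\beta$. Constants $C$ may depend on $q,\nu,\bar\beta,k$ and other fixed parameters, but not on $\beta$ or $n$.

Fix a nontrivial additive character $\psi$ of $\F_q$ and let $\hat\mu(x)=\sum_y\mu(y)\psi(xy)$. There is $\kappa>0$, independent of $\beta$, with
\begin{equation}\label{eq:kappa}
\max_y\mu(y)\le e^{-\kappa\beta},\qquad\max_{x\ne0}|\hat\mu(x)|\le e^{-\kappa\beta}.
\end{equation}
The second bound holds because $1-|\hat\mu(x)|^2\ge2\beta(1-\beta)\sum_y\nu(y)(1-\operatorname{Re}\psi(xy))$, and the sum is positive by our assumption on $\nu$.

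A $d$-dimensional subspace $K\subset\F_q^m$ has an \emph{information set}, meaning $d$ coordinates which are linearly independent as functionals on $K$. The condition $a\perp K$ determines these $d$ entries of $a$ from the others. This gives Odlyzko's bound \cite{Odl}: if the entries of $a$ are independent with atoms at most $p$, then $\Pr(a\perp K)\le p^d$.

\subsection{Growth of kernels.} By \emph{step $m$} we mean the passage from $A_m$ to $A_{m+1}$, and $a\in\F_q^m$ denotes the column added at this step. The left kernel $K_m=\{v:vA_m=0\}$ satisfies
\begin{equation}\label{eq:K}
K_{m+1}=(K_m\cap a^\perp)\oplus\F_q.
\end{equation}
So $s_m$ is nondecreasing, and by reflection in the antidiagonal $s(I)\le s(I')$ whenever $I\subset I'$. More generally, let
\[
K_m^{(i)}:=\{vA_m^{i-1}:vA_m^i=0\}=K_m\cap(\ker A_m^{i-1})^\perp,
\]
which has dimension $\la'_i(m)$. Call step $m$ an \emph{$i$-jump} if $a\perp K_m^{(i)}$, or equivalently $A_m^{i-1}a\in\im A_m^i$. The new column of $A_{m+1}^i$ is $A_m^{i-1}a$. Hence $\dim\ker A_m^i=\la'_1(m)+\dots+\la'_i(m)$ increases by one at an $i$-jump, while at any other step $\ker A_{m+1}^i=\ker A_m^i\subset\F_q^m$. Every $i$-jump is an $(i+1)$-jump. By convention there are no $0$-jumps.

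\begin{lemma}\label{lem:crude}
For fixed $Q\ge1$ and all $m\ge1$ we have $\E Q^{s_m}\le\exp(C\log(m+1)/\beta)$.
\end{lemma}
\begin{proof}
Let $j=\lceil\log m/(\kappa\beta)\rceil$. Apply Odlyzko's bound, and a union bound over the steps at which the corank leaves the values $j,\dots,j+r-1$. This gives $\Pr(s_m\ge j+r)\le m^re^{-\kappa\beta(jr+\binom r2)}\le e^{-\kappa\beta\binom r2}$. Multiply by $Q^{j+r}$ and sum over $r\ge0$.
\end{proof}

\begin{lemma}\label{lem:super}
If $[1,m]$ is divided into intervals $I_1<\dots<I_k$, then $\la'_k(m)\ge\sum_{r=1}^ks(I_r)-(k-1)s_m$.
\end{lemma}
\begin{proof}
Let $P_r$ be the coordinate projection onto $I_r$. Then $A_m^k$ is the sum of $P_{r_0}A_mP_{r_1}\cdots A_mP_{r_k}$ over $1\le r_0\le\dots\le r_k\le k$. Group the terms by the least $i\ge1$ with $r_i\le i$. For this $i$ we have $r_{i-1}=r_i=i$, and the remaining conditions involve the earlier and the later indices separately. So the $i$th group sums to a matrix of the form $X_i(P_iA_mP_i)Y_i$. Thus $\rank A_m^k\le\sum_i\rank A_{I_i}$, that is, $\sum_{i\le k}\la'_i(m)\ge\sum_is(I_i)$. Finally use $\la'_i(m)\le s_m$.
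\end{proof}

\subsection{The uniform model.} For uniform entries an $i$-jump has conditional probability $t^{\la'_i(m)}$, which is the growth rule of \cite{Kir,Bor}. Performing the steps at the times of a rate one Poisson process, the first $k$ columns become a continuous-time chain $X(\tau)$ started at $0$. In state $x$, one of its first $i$ coordinates increases at rate $t^{x_i}$.

As with the reflecting Poisson walk of \cite{VPrefl}, we may drive $X$ by independent Poisson clocks of rates $(1-t)t^j$, $j\ge0$. When clock $j$ rings, the first coordinate which is at most $j$, if there is one, increases by one. Two copies driven by the same clocks stay ordered coordinatewise: if $x\le y$ and $x_i=y_i$, a ring which increases $x_i$ also increases $y_i$.

The subsequential form \cite[Theorem 4.1]{VP} of \eqref{eq:VP} says that the first $k$ columns of a uniform matrix of size $N$, each minus an integer $j$, converge in law to $\cL_{k,t,\chi}$ whenever $N\to\infty$ and $Nt^j\to\chi\in(0,\infty)$. By concentration of the Poisson distribution,
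\begin{equation}\label{eq:unif}
X(\tau)-(j,\dots,j)\to\cL_{k,t,\chi}\quad\text{in law, whenever }\tau\to\infty\text{ and }\tau t^j\to\chi.
\end{equation}
A diagonal argument shows from this that the law of $\cL_{k,t,\chi}$ is continuous in $\chi$.

\subsection{A transform for the corank.} For integers $j,s\ge0$ let $\phi_j(s):=\prod_{i=0}^{s-1}(1-q^{i-j})$. This equals $(t;t)_j/(t;t)_{j-s}$ for $s\le j$ and vanishes for $s>j$. It lies in $[0,1]$, and is nonincreasing in $s$ and nondecreasing in $j$.

\begin{lemma}\label{lem:inv}
Let $Z_n\ge0$ be random integers and $j_n\to\infty$. If $\E\phi_{j_n+x}(Z_n)\to\exp(-(\chi t^x)^\gamma)$ for every $x\in\Z$, then $Z_n-j_n\to\cS_{\gamma,\chi}$ in law.
\end{lemma}
\begin{proof}
We have $\E\phi_j(Z_n)/(t;t)_j=\sum_{s\le j}\Pr(Z_n=s)/(t;t)_{j-s}$. Euler's identities
\begin{equation}\label{eq:euler}
\sum_{m\ge0}\frac{z^m}{(t;t)_m}=\frac1{(z;t)_\infty},\qquad\sum_{m\ge0}\frac{(-1)^mt^{\binom m2}z^m}{(t;t)_m}=(z;t)_\infty
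\end{equation}
invert this convolution, giving $\Pr(Z_n=j)=\sum_{m=0}^j\frac{(-1)^mt^{\binom m2}}{(t;t)_m(t;t)_{j-m}}\E\phi_{j-m}(Z_n)$. Set $j=j_n+x$ and use dominated convergence.
\end{proof}

\section{A random clock for the prelimit}\label{sec:prelimit}

In this section $\beta=\beta_n$ is as in Theorem \ref{thm:main}, $n$ is large, and $w:=\lceil(\log n)^9\rceil$. Let $\tA$ be obtained from $A$ by replacing each entry $a_{ij}$ with $j-i>w$ by an independent uniform element of $\F_q$. Quantities defined from $\tA$ carry a tilde.

\subsection{Replacing distant entries.} We compare $A$ and $\tA$ one column at a time. For other uses of replacement by uniform entries, see Lvov \cite{Lvov}.

\begin{lemma}\label{lem:fourier}
Fix $k$. If $L$ is sufficiently large, $\beta\ge L^{-1/8}$ and $\log(m+1)\le L^{1/8}$, then
\[
\E\sum_v\prod_{i=1}^m|\hat\mu(v_i)|\le e^{-L^{1/3}},
\]
where the sum is over those $v\in\F_q^m$ with $vA_m^k=0$ which do not vanish on $[1,m-L]$.
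\end{lemma}
\begin{proof}
There are at most $q^{ks_m}$ terms. By \eqref{eq:kappa} and Lemma \ref{lem:crude}, those with more than $\sqrt L$ nonzero coordinates contribute at most $\exp(CL^{1/4}-\kappa L^{3/8})$.

Now fix one of the at most $(qm)^{\sqrt L}$ other candidates $v$. The $j$th coordinate of $vA_m^r$ depends only on the first $j$ columns. If $vA_m^r$ has a nonzero coordinate before position $j$, then given the earlier columns, the $j$th coordinate of $vA_m^{r+1}$ vanishes with probability at most $e^{-\kappa\beta}$. So, except with probability $ke^{-\kappa\beta\floor{L/k}}$, each of the $k$ multiplications by $A_m$ moves the first nonzero coordinate by at most $\floor{L/k}$, and then $vA_m^k\ne0$. These candidates therefore contribute at most $\exp(CL^{5/8}-L^{7/8}/C)$.
\end{proof}

\begin{prop}\label{prop:replace}
For $m\le n$, the laws of $(\la'_i(m))_{i\le k}$ and $(\tilde\la'_i(m))_{i\le k}$ differ by at most $e^{-(\log n)^2}$ in total variation.
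\end{prop}
\begin{proof}
Regard $M_m=\F_q^m/\im A_m^k$ as a module over $R=\F_q[T]/(T^k)$, with $T$ acting by $A_m$ and with marked generators $e_1,\dots,e_m$. It determines the first $k$ columns. Moreover $M_{m+1}=(M_m\oplus Re_{m+1})/R(Te_{m+1}-a)$, so the next marked module depends only on the present one and on the image of $a$ in it. The same is true for $\tA$.

Couple the two chains of marked modules optimally at each step, for as long as they agree. The characters of $M_m$ are $x\mapsto\psi(vx)$ with $vA_m^k=0$. The image of $a$ has Fourier coefficient $\prod_i\hat\mu(v_i)$ at $v$. The image of $\tilde a$ has the same coefficient if $v$ vanishes on $[1,m-w]$, and has coefficient $0$ otherwise. Total variation distance is at most the $\ell_1$ distance between Fourier transforms. By Lemma \ref{lem:fourier} with $L=w$, the coupling fails by time $n$ with probability at most $ne^{-w^{1/3}}$.
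\end{proof}

\subsection{The clock.} For $m\ge0$ let $I_m=((m-w)_+,m]$ and
\begin{equation}
W_m:=q^{s(I_m)}\,\one\big[s(I_m\cup\{m+1\})>s(I_m)\big].
\end{equation}
These variables are measurable with respect to the $\sigma$-algebra $\cB$ generated by the entries with $j-i\le w$, which $A$ and $\tA$ share. Let $\cF_m$ be generated by the first $m$ columns of $\tA$. Let $S$ be the maximum of $\ts(I)$ over intervals $I\subset[1,n]$ of length at most $2w$.

\begin{prop}\label{prop:clock}
The following hold for the matrix $\tA$.
\begin{enumerate}
\item If none of the $w$ steps before step $m$ is an $(i-1)$-jump, then given $\cF_m$ and $\cB$, step $m$ is an $i$-jump with probability $W_mt^{\tilde\la'_i(m)}$.
\item Let $m_1$ be an $(\cF_m)$-stopping time and $r$ an integer. Given $\cF_{m_1}$, the probability that $S\le r$ and some step $m\in[m_1,m_1+w)$ with $m<n$ is a $k$-jump is at most $2q^{r-\tilde\la'_k(m_1)}$.
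\end{enumerate}
\end{prop}
\begin{proof}
Let $0\le m_0\le(m-w)_+$, and let $D_m$ consist of the vectors in $\tilde K_m^{(i)}$ which vanish on $[1,m_0]$. The first $m_0$ entries of $\tilde a$ are uniform. Given the others, the probability of an $i$-jump is therefore
\begin{equation}\label{eq:hazard}
\one[\tilde a\perp D_m]\;q^{\dim D_m-\tilde\la'_i(m)}.
\end{equation}

For (1) take $m_0=(m-w)_+$. By hypothesis $\ker\tA_m^{i-1}\subset\F_q^{m_0}$, so every vector of $\tilde K_m$ vanishing on $[1,m_0]$ lies in $\tilde K_m^{(i)}$. Thus $D_m$ is the left kernel of $A_{I_m}$, and \eqref{eq:hazard} is the claimed probability.

For (2) condition on $\cF_{m_1}$, and take $i=k$ and $m_0=(m_1-w)_+$. Until the first $k$-jump, $\tilde\la'_k$ and $\ker\tA_m^{k-1}$ do not change, so $D_{m+1}=(D_m\cap\tilde a^\perp)\oplus\F_q$ by \eqref{eq:K}. Hence up to that jump, each value of $\dim D_m$ occurs at no more than one step where \eqref{eq:hazard} is nonzero. Since $\dim D_m\le\ts((m_0,m])\le S$, the probability is at most $\sum_{d\le r}q^{d-\tilde\la'_k(m_1)}$.
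\end{proof}

For $i=1$ the hypothesis of part (1) is empty. As $\phi_j(s+1)=\phi_j(s)(1-q^{s-j})$, we get $\E[\phi_j(\ts_{m+1})\mid\cF_m,\cB]=\phi_j(\ts_m)(1-t^jW_m)$. If $t^jW_m>1$ then $\ts_m>j$ and both sides vanish. This yields the exact formula
\begin{equation}\label{eq:product}
\E\phi_j(\ts_N)=\E\prod_{m=0}^{N-1}(1-t^jW_m)_+.
\end{equation}

The mean of $W_m$ is $\Xi_{\min(m,w)}$, where
\begin{equation}\label{eq:Xim}
\Xi_m:=\E\big[q^{s_m};\,s_{m+1}>s_m\big]=\frac{\E q^{s_{m+1}}-\E q^{s_m}}{q-1}.
\end{equation}

\begin{lemma}\label{lem:speed}
The limit $\Xi=\lim_m\Xi_m$ exists for each $\beta$, and so equals \eqref{eq:Xi}. It satisfies $\Xi\ge e^{-C/\beta}$, and $\sup_{m\ge w}|\Xi_m/\Xi-1|\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
For the lower bound we follow \cite{Mtri}, keeping track of $\beta$. By \eqref{eq:Xim}, $\Xi_m$ is the expected number of $v\in K_{m+1}$ with $v_1=1$. Hence
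\[
\Xi_m=\E_v\prod_{j=1}^m\pi_j,\qquad\pi_j=q\Pr(v_1a_1+\dots+v_ja_j=0\mid v),
\]
where $v_1=1$, the other $v_i$ are iid uniform, and the $a_i$ are iid of law $\mu$. With probability bounded below, at least $j/4$ of $v_1,\dots,v_j$ are nonzero for every $j$. On this event $\pi_j\ge1-qe^{-\kappa\beta j/4}$ by Fourier inversion. Use this bound when it is at least $1/2$, and use $\pi_j\ge(1-\beta)^j$ for the first $O(1/\beta)$ indices. We obtain $\Xi_m\ge e^{-C/\beta}$.

Fourier inversion also gives $\Xi_m=\E\sum_{v\in K_m}\prod_i\hat\mu(v_i)$. The terms with $v_1=0$ contribute $\Xi_{m-1}$. By Lemma \ref{lem:fourier} with $L=m-1$, we have $|\Xi_m-\Xi_{m-1}|\le e^{-(m-1)^{1/3}}$ once $m$ is large and $m-1\ge\beta^{-8}$. This proves convergence. It also proves the last claim, because the bound applies to all $m>w$ and $e^{-C/\beta}\ge n^{-O(1)}$.
\end{proof}

\section{Large deviations for short blocks}\label{sec:ld}

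Throughout this section
\begin{equation}\label{eq:regime}
\beta\to0,\qquad\beta\ell\to\infty,\qquad\ell\le\beta^{-O(1)}.
\end{equation}

We first record some calculus. The function $f(\theta)=\frac d{d\theta}H(e^\theta)=\theta/(1-e^{-\theta})$ is increasing and at most $e^\theta$. We have $\La'(\theta)=\theta+e^{-\theta}H(e^\theta)$ and $e^\theta\La''(\theta)=e^\theta-H(e^\theta)+f(\theta)$. The last expression increases from $2-\pi^2/6>0$. So $\La$ is strictly convex, and $\La'$ maps $(0,\infty)$ onto $(\pi^2/6,\infty)$. For $x=\La'(\theta)$ put
\begin{equation}\label{eq:legendre}
\La^*(x):=\theta x-\La(\theta)=c_*(e^\theta).
\end{equation}
Then $(\La^*)'(x)=\theta$, so both $\La^*$ and $c_*$ are strictly increasing.

\subsection{Exponential moments.} We set random coordinates of the kernel to zero, and show that the resulting free energy nearly solves a Hamilton--Jacobi equation. Such pinning was used to compute typical ranks of sparse matrices in \cite{CEGHR}. Controlling the error in the equation by a second derivative follows the approach of Mourrat \cite{Mou} to mean-field models.

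\begin{thm}\label{thm:ldp}
Under \eqref{eq:regime}, $\beta\log\E e^{\theta s_\ell}\to\La(\theta)$ for every $\theta>0$. Consequently,
\begin{equation}\label{eq:tail}
\beta\log\Pr(s_\ell\ge j)\to-\La^*(x)\qquad\text{whenever }\beta j\to x>\pi^2/6.
\end{equation}
\end{thm}
\begin{proof}
The second claim follows from the first by the usual Chernoff bound and exponential tilting of the G\"artner--Ellis theorem \cite[Section 2.3]{DZ}, since $\La$ is smooth and strictly convex. For the first, put $Q=e^\theta$, $b=1-1/Q$, $\hb=-\log(1-\beta)$, and
\[
y(u)=\log\frac{1+(Q-1)e^{-u}}{1-e^{-u}}.
\]
Differentiating in $Q$ shows $\int_0^\infty y=H(Q)$, so that $\La(\theta)=b\int_0^\infty y$.

\emph{Step 1: the equation.} Pin each coordinate at an independent exponential time of mean one. Let $K$ be the space of vectors in $K_m$ vanishing at all coordinates pinned by time $u$, where $m$ is an independent Poisson variable of mean $\sigma$. Set
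\[
g(\sigma,u)=\log\E Q^{\dim K},\qquad\av F=\E[FQ^{\dim K}]/\E Q^{\dim K}.
\]
The function $g$ is smooth and nonnegative on $[0,\infty)^2$, and $g(0,u)=0$. Let $\xi_i$ be the $i$th coordinate functional on $K$, and let $N$ be the number of nonzero $\xi_i$. Divide these into classes of proportional functionals, and let $V$ be the sum of the squares of the class sizes. Pinning one of the $N$ coordinates lowers $\dim K$ by one and lowers $N$ by the size of its class. Therefore
\begin{equation}\label{eq:gu}
g_u=-b\av N,\qquad g_{uu}=b^2\big(\av{N^2}-\av N^2\big)+b(1-b)\av V.
\end{equation}
Let $h=\Pr(a\perp K\mid K)$ for a fresh column $a$. By \eqref{eq:K},
\begin{equation}\label{eq:gs}
g_\sigma=\big(1+(Q-1)e^{-u}\big)\big(1-b+b\av h\big)-1=b\big(1+(Q-1)e^{-u}\big)\big(\av h-e^{-y(u)}\big).
\end{equation}

We claim that $(1-\beta)^N\le h\le(1-\beta)^N+\frac\beta{1-\beta}\sqrt V$. The term $(1-\beta)^N$ is the probability that $a_i=0$ whenever $\xi_i\ne0$. If $\xi=\sum_ja_j\xi_j$ vanishes in any other way, then for some $i$ with $\xi_i\ne0$ we have $a_i\ne0$ and $\sum_{j\ne i}a_j\xi_j\in\F_q^\times\xi_i$. This event has probability $\frac\beta{1-\beta}\Pr(a_i=0,\ \xi\in\F_q^\times\xi_i)$. At most $\sqrt V$ of the $\xi_i$ are proportional to a given nonzero $\xi$, so summing over $i$ proves the claim. By Jensen's inequality, Cauchy--Schwarz and \eqref{eq:gu}, it follows that
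\begin{equation}\label{eq:h}
e^{\hb g_u/b}\le\av h\le e^{\hb g_u/b}+C\beta\sqrt{g_{uu}}.
\end{equation}

Near $u=0$ we need another bound. Suppose $p=1-e^{-\delta}\ge2\beta$. Sample $a$ by placing each coordinate in a set $T$ with probability $p$, giving the entries in $T$ the law $\mu_{\beta/p}$, and setting the rest to zero. Let $d$ be the rank of $(\xi_i)_{i\in T}$. For any $r\ge0$, Odlyzko's bound gives $h\le\E_Te^{-\beta d/\delta}\le e^{-\beta r/\delta}+Q^r\E_TQ^{-d}$. Pinning $T$ amounts to increasing $u$ by $\delta$, so
\begin{equation}\label{eq:h2}
\av h\le e^{-\beta r/\delta}+Q^re^{g(\sigma,u+\delta)-g(\sigma,u)}.
\end{equation}

\emph{Step 2: the upper bound.} Let $\eta=\beta^{1/20}$, $\delta=\eta^3$, $U=\eta^{-1/2}$, and
\[
Y(u)=y(u)+\eta+\eta^{-2}e^{-u/\delta},\qquad G(\sigma,u)=1+\frac\sigma{2\ell}+\frac b\hb\int_u^UY.
\]
We claim that $g<G$ on $[0,2\ell]\times[0,U]$. If not, take a point of equality with $\sigma$ minimal. There $g_\sigma\ge1/(2\ell)$, and $g(\sigma,\cdot)-G(\sigma,\cdot)$ attains its maximum. We rule out each position of $u$.
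\begin{itemize}
\item If $u=U$, then $g_\sigma\le Qe^{-U}$ by \eqref{eq:gs}. This is smaller than any power of $\beta$, contradicting \eqref{eq:regime}.
\item If $u\le\delta$, then $g(\sigma,u+\delta)-g(\sigma,u)\le G(\sigma,u+\delta)-G(\sigma,u)\le-be^{-2}\eta/\hb$. By \eqref{eq:h2} with $r=\eta^2/\beta$, we get $g_\sigma\le Q\av h\le2Qe^{-1/\eta}$, which is again too small.
\item If $\delta<u<U$, then $g_u=G_u$ and $g_{uu}\le G_{uu}\le C\eta^{-5}/\beta$. By \eqref{eq:h}, $\av h\le e^{-y(u)-\eta}+C\eta^{15/2}$. As $e^{-y(u)}\ge\eta^3/C$, this is less than $e^{-y(u)}$, and so $g_\sigma<0$.
\end{itemize}
Hence $\beta g(2\ell,0)\le\La(\theta)+o(1)$. Since $s_m$ is nondecreasing, $\E Q^{s_\ell}\le(1+o(1))e^{g(2\ell,0)}$, which gives the upper bound.

\emph{Step 3: the lower bound.} Now fix $\eta\in(0,1)$, let $Y(u)=-\log(e^{-y(u)}+\eta)$, and let $U$ be the zero of this decreasing function. Put $\sigma_1=\ell/(eQ)$ and
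\[
G(\sigma,u)=-1+\frac\sigma{\sigma_1}\cdot\frac b\hb\int_u^UY.
\]
We claim that $g>G$ on $[0,\sigma_1]\times[0,U]$. At a point of equality with $\sigma$ minimal we would have $u<U$, and $g_\sigma\le G_\sigma=O(1/(\beta\ell))=o(1)$. We would also have $g_u\ge G_u\ge-bY(u)/\hb$. Then \eqref{eq:h} gives $\av h\ge e^{-y(u)}+\eta$, so $g_\sigma\ge b\eta$, a contradiction.

Finally, $e^{g(\sigma_1,0)}\le\E Q^{s_\ell}+\E[Q^m;m>\ell]$, and the last term is at most $e^{-\ell}\E(eQ)^m\le1$. Thus $\liminf\beta\log\E Q^{s_\ell}\ge b\int_0^UY$. The right side increases to $\La(\theta)$ as $\eta\to0$.
\end{proof}

\subsection{A ratio limit theorem.} We next show that \eqref{eq:tail} may be differentiated on the scale of single integers. The reason is that the law of the corank is nearly log-convex, which we prove by switching one entry at a time.

\begin{lemma}\label{lem:switch}
For each $M\ge1$ there is $C$ such that the following holds for small $\beta$, with $\eps=e^{-M/\beta}$. Let $Y=Y_0+X$ be an $n_1\times n_2$ matrix, where $Y_0$ is deterministic, $X$ has iid entries of law $\mu$, and $n_1,n_2\le M/\beta$. Let $p_r=\Pr(\rank Y=r)$. If $\min(n_1,n_2)-r\ge1/(M\beta)$, then
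\[
(1-C\beta)p_r\le\sqrt{p_{r+1}(p_{r-1}+C\beta p_r+\eps)}+\eps.
\]
\end{lemma}
\begin{proof}
We may assume $r\ge0$. Call a row or column of $Y$ \emph{free} if it lies in the span of the preceding ones. Call a position free if its row and column are both free. A nonzero vector in the row space has its first nonzero entry in a column which is not free, so it cannot be supported on free columns. In particular, changing the entry at a free position raises the rank by one.

Call a nonzero entry of $X$ \emph{removable} if its position is free after this entry is set to zero. Let $U(X)$ count removable entries, and let $|X|$ count nonzero entries. Write $\E[\,\cdot\,;r]$ for expectation restricted to $\{\rank Y=r\}$, and $E_{ij}$ for the matrix units. Comparing the probabilities of two matrices which differ in one entry, we get for any function $F$
\begin{equation}\label{eq:switch}
\E[U(X)F(X);r+1]=\frac\beta{1-\beta}\,\E\Big[\sum_{(i,j)\text{ free},\ X_{ij}=0}\ \sum_\alpha\nu(\alpha)F(X+\alpha E_{ij});\ r\Big].
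\end{equation}

Suppose a nonzero entry $(i',j')$ of $X$ is not removable. We claim that there are at most $M/\beta$ free positions $(i,j)$ with $X_{ij}=0$ such that it becomes removable in some $X+\alpha E_{ij}$. By transposing, assume that it fails the row condition. That is, the row $z$ obtained from row $i'$ of $Y$ by setting $X_{i'j'}$ to zero is not in the span $R$ of the preceding rows. If the entry is removable in $X+\alpha E_{ij}$, then $z\in R+\alpha'e_j$ for some $\alpha'\ne0$. Two different such $j$ would give a nonzero vector of $R$ supported on free columns. So $j$ is determined, and the claim follows.

Since $|X|$ is binomial with mean at most $M^2/\beta$, a Chernoff bound gives $\E[|X|;r]\le Cp_r/\beta+\eps^2$. Put $\Theta_r=\frac\beta{1-\beta}(n_1-r)(n_2-r)$. This has order $1/\beta$, and $\Theta_{r-1}/\Theta_r=1+O(\beta)$. Taking $F=1$ in \eqref{eq:switch} gives
\[
\E[U;r]\le\Theta_{r-1}p_{r-1},\qquad\E[U;r+1]\ge\Theta_r\big((1-C\beta)p_r-\eps\big).
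\]
Taking $F=U$ and using the claim gives
\[
\E[U^2;r+1]\le\Theta_r\E[U+1;r]+C\,\E[|X|;r]\le\Theta_r\Theta_{r-1}(p_{r-1}+C\beta p_r+\eps).
\]
The lemma follows from $\E[U;r+1]^2\le p_{r+1}\E[U^2;r+1]$.
\end{proof}

\begin{thm}\label{thm:ratio}
Assume \eqref{eq:regime}. If $\beta j\to x=\La'(\theta)$ with $\theta>0$, then
\[
\frac{\Pr(s_\ell=j+1)}{\Pr(s_\ell=j)}\to e^{-\theta}\qquad\text{and}\qquad\frac{\Pr(s_\ell>j+1)}{\Pr(s_\ell>j)}\to e^{-\theta}.
\]
\end{thm}

As this holds for every such sequence $j$, the convergence is locally uniform in $x$.

\begin{proof}
Choose $x_1\in(\pi^2/6,x)$ with $2\La^*(x_1)>\La^*(x)$, and let $j_1=\lceil x_1/\beta\rceil$. Let $m$ be the first time at which $s_m=j_1$, and let $\mathcal E$ be the event that $m\le\ell$ and $s((m,\ell])\le j_1$. By independence of disjoint blocks, $\Pr(s_\ell\ge j_1,\mathcal E^c)\le\Pr(s_\ell\ge j_1)^2$. So $P_j:=\Pr(s_\ell=j,\mathcal E)$ satisfies
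\begin{equation}\label{eq:Pj}
\sum_{j\ge j_1}|\Pr(s_\ell=j)-P_j|\le e^{-(2\La^*(x_1)+o(1))/\beta}.
\end{equation}

Condition on $m$ and on the diagonal blocks $A_m$ and $A_{(m,\ell]}$, in the event $\mathcal E$. Their coranks are $n_1=j_1$ and $n_2\le j_1$, and the off-diagonal block $B$ still has iid entries. We have $s_\ell=n_1+n_2-\rank Y$, where $Y$ is the bilinear form which $B$ induces between the left kernel of $A_m$ and the right kernel of $A_{(m,\ell]}$. Choose information sets for the two kernels, and the bases dual to them. In these bases $Y=Y_0+X$, where $X$ is the submatrix of $B$ on the information sets, and $Y_0$ involves only the other entries of $B$. Condition on those as well.

If $s_\ell=j$ then $\min(n_1,n_2)-\rank Y\ge j-j_1$. So Lemma \ref{lem:switch} applies, with a fixed $M>\La^*(x)+2$, for all $\beta j$ in a neighborhood of $x$. Averaging it with Cauchy--Schwarz gives
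\[
(1-C\beta)P_j\le\sqrt{P_{j-1}(P_{j+1}+C\beta P_j+\eps)}+\eps.
\]
Write $\rho_j=P_{j+1}/P_j$. It follows that, for some constant $C_1$,
\begin{equation}\label{eq:convex}
P_j\ge\eps/\beta\quad\Longrightarrow\quad P_{j-1}>0\ \text{ and }\ 1+\rho_{j-1}\le e^{C_1\beta}(1+\rho_j).
\end{equation}

Suppose $\beta j\to x'$ with $x'$ near $x$. By \eqref{eq:tail}, \eqref{eq:Pj} and $s_\ell\le\beta^{-O(1)}$, the maximum of $P_{j'}$ over $j'\ge j$ is $e^{-(\La^*(x')+o(1))/\beta}$. As $\La^*$ is strictly increasing, it is attained at $j'=j+o(1/\beta)$. Fix a small $\delta>0$ and let $j^*$ be such a maximizer for $x'=x+\delta$, so that $\rho_{j^*}\le1$. If $\delta$ is small enough in terms of $C_1$ and $x$, downward induction with \eqref{eq:convex} gives
\[
\rho_j\le2e^{C_1\beta(j^*-j)}-1\le2,\qquad P_j\ge2^{j-j^*}P_{j^*}\ge\eps/\beta\qquad\text{for }(x-\delta)/\beta\le j\le j^*.
\]
In this range $P_j\ge2^{j-j'}P_{j'}$ for $j\le j'$. Taking $j'$ to be the maximizer above, we conclude that $\beta\log P_j\to-\La^*(x')$ whenever $\beta j\to x'\in(x-\delta,x+\delta)$.

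Now let $\beta j\to x$, fix $0<\delta'<\delta$, and put $d=\floor{\delta'/\beta}$. Some ratio among $\rho_j,\dots,\rho_{j+d-1}$ is at most their geometric mean, and some ratio among $\rho_{j-d},\dots,\rho_{j-1}$ is at least theirs. So \eqref{eq:convex} gives
\[
e^{-C_1\delta'}\big(1+(P_j/P_{j-d})^{1/d}\big)\le1+\rho_j\le e^{C_1\delta'}\big(1+(P_{j+d}/P_j)^{1/d}\big).
\]
The logarithms of the two geometric means converge to difference quotients of $-\La^*$ at $x$. Letting $\delta'\to0$ yields $\rho_j\to e^{-\theta}$, and the first claim follows from \eqref{eq:Pj}.

For the second, \eqref{eq:tail} shows that values of $s_\ell$ above $j+\delta'/\beta$ form a vanishing proportion of both tails. Compare the remaining terms one by one, and let $\delta'\to0$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymptotics}

We return to the setting of Section \ref{sec:prelimit}. By Proposition \ref{prop:replace} it is enough to study $\tA$. The numbers $\tau_n$ are chosen below. The limit laws are continuous in $\chi$, and convergence in law on a countable set implies convergence in $D_\infty$. So once $\tau_n$ is chosen, we may pass to a subsequence on which $\chi_n\to\chi\in[1,q]$ and prove convergence in law along it. We do so without further comment.

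In every case we will show that
\begin{equation}\label{eq:star}
\E\phi_{j_n+x}(\ts_{\floor{un}})\to\exp\big(-u(\chi t^x)^\gamma\big)\qquad\text{for all }u\in(0,1],\ x\in\Z.
\end{equation}
By Lemma \ref{lem:inv}, this gives $\ts_{\floor{un}}-j_n\to\cS_{\gamma,u^{1/\gamma}\chi}$ in law. By Lemma \ref{lem:super} with intervals of nearly equal length, it then gives tightness of $\tilde\la'_k(\floor{un})-j_n$ for every $k$ and $u$.

\subsection{From the clock to the columns.}

\begin{prop}\label{prop:criterion}
Suppose that $\tau_n\to\infty$, that $\chi_n\to\chi$, and that in probability
\begin{equation}\label{eq:lln}
q^S/\tau_n\to0,\qquad\frac1{\tau_n}\sum_{m<un}W_m\to u\quad\text{for each }u\in(0,1].
\end{equation}
Then \eqref{eq:star} holds with $\gamma=1$, and $(\tilde\la'_i(n)-j_n)_{i\le k}\to\cL_{k,t,\chi}$ in law.
\end{prop}
\begin{proof}
Since $W_m\le q^S$ for $m<n$, \eqref{eq:star} follows from \eqref{eq:product} by bounded convergence. Write $x(m)=(\tilde\la'_i(m))_{i\le k}$. Fix $\eps\in(0,1)$ and let $m_\eps=\floor{\eps n}$. Both $x(m_\eps)$ and $x(n)$ are tight after centering by $j_n$, so the number of $k$-jumps between these times is tight.

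Given $\cB$ and $\cF_{m_\eps}$, let $X'$ be the chain of \eqref{eq:unif} started at $x(m_\eps)$, and let $T_m=\sum_{m_\eps\le m'<m}W_{m'}$. We couple $X'(T_m)$ with $x(m)$ step by step. Call a step \emph{early} if it is among the $w$ steps following time $m_\eps$ or following a later $k$-jump. At any other step, Proposition \ref{prop:clock}(1) says that the jump probabilities of $x$ are $W_m$ times the jump rates of $X'$. The total rate $t^{x_k}$ can only decrease. So if the processes agree before such a step, they can be kept equal except with probability $O((W_mt^{x_k(m)})^2)$. At an early step they can separate only if one of them moves.

Fix $D$, and abandon the coupling if $x_k(m_\eps)<j_n-D$ or once $x$ has made more than $D$ jumps. By tightness, this is unlikely when $D$ is large. Until then the early steps are covered by $D+1$ runs of length $w$. Given $\cB$, the probability that the processes separate at a step which is not early, or that $X'$ moves at an early step, is
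\[
O_D\Big(\tau_n^{-2}\sum_{m<n}W_m^2+\tau_n^{-1}\max_{m\le n-w}\ \sum_{m\le m'<m+w}W_{m'}\Big).
\]
This tends to $0$ in probability by \eqref{eq:lln}, whose second limit is uniform in $u$ by monotonicity. By Proposition \ref{prop:clock}(2) with $r=j_n-D'$, the probability that $x$ moves at an early step is at most $2(D+1)q^{D-D'}+o(1)$ for every $D'$. We conclude that $x(n)=X'(T_n)$ with probability tending to one.

It remains to forget the starting point. We have $T_n/\tau_n\to1-\eps$ in probability. By the monotonicity noted in Section \ref{sec:background}, $X'(T_n)$ stochastically dominates $X(T_n)$, where $X$ is an independent chain started at $0$. For fixed $\delta>0$, it can also be coupled to lie below $X(\delta\tau_n+T_n)$ outside the event $\{x_1(m_\eps)>X_k(\delta\tau_n)\}$. Now $x_1(m_\eps)-j_n\to\cS_{1,\eps\chi}$, and by \eqref{eq:S} multiplying $\eps$ by $t$ shifts this law by $-1$. So the limiting probability of the exceptional event tends to $0$ as $\eps\to0$ through powers of $t$. Apply \eqref{eq:unif} to the two bounds, and let $\eps\to0$ and then $\delta\to0$. By continuity in $\chi$, the probability of each upper orthant converges to its probability under $\cL_{k,t,\chi}$. This proves the proposition.
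\end{proof}

\subsection{Above the threshold.}

\begin{lemma}\label{lem:above}
If $c>c_*(q)$, then $\tau_n=n\Xi$ tends to infinity, and satisfies \eqref{eq:lln} and Theorem \ref{thm:main}(3).
\end{lemma}
\begin{proof}
We first find $p\in(1,2]$ and $\delta>0$ such that, for large $n$,
\begin{equation}\label{eq:moment}
n\,\E q^{ps_{2w}}\le n^{-\delta}\tau_n^p.
\end{equation}

Suppose $c=\infty$. Then $\E q^{2s_{2w}}=n^{o(1)}$. This follows from Lemma \ref{lem:crude} when $\beta\ge(\log n)^{-1/2}$, and from Theorem \ref{thm:ldp} otherwise. By Lemma \ref{lem:speed}, $e^{-C/\beta}\le\Xi\le2\E q^{s_w}$. Hence $\tau_n=n^{1+o(1)}$, and \eqref{eq:moment} holds with $p=2$.

Suppose $c<\infty$ and let $\theta=\log q$. Theorem \ref{thm:ldp} applies with $\ell=w$ and $\ell=2w$. The variable $s_{2w}$ is at least both $s_w$ and its independent copy $s((w,2w])$. So Lemma \ref{lem:speed} and \eqref{eq:Xim} give, for any $r$,
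\[
(1+o(1))(q-1)w\,\Xi=\E[q^{s_{2w}}-q^{s_w}]\ge\Pr(s_w\le r)\,(\E q^{s_w}-q^r).
\]
Take $r=x/\beta$ with $\pi^2/6<x<\La(\theta)/\theta$, as strict convexity allows. Together with $\Xi\le2\E q^{s_w}$, this shows $\beta\log\tau_n\to c+\La(\theta)$. So \eqref{eq:moment} holds provided that $c+\La(p\theta)<p(c+\La(\theta))$. The two sides agree at $p=1$. Their derivatives there are $\theta\La'(\theta)=c_*(q)+\La(\theta)$ and $c+\La(\theta)$, so any $p$ slightly above $1$ will do. In both cases we have also proved part (3).

The first limit in \eqref{eq:lln} follows from \eqref{eq:moment} by Markov's inequality, Proposition \ref{prop:replace} and a union bound. For the second, note that $\E W_m^p\le\E q^{ps_{2w}}$, and that the $W_m$ with $m$ in one residue class modulo $w+1$ are independent. Independent centered variables satisfy $\E|\sum Z_i|^p\le2\sum\E|Z_i|^p$ for $1\le p\le2$ (von Bahr--Esseen \cite{vBE}). Applying this to each class,
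\[
\Big\|\sum_{m<un}(W_m-\E W_m)\Big\|_p\le Cwn^{-\delta/p}\tau_n=o(\tau_n).
\]
The first $w$ means sum to $o(\tau_n)$ by \eqref{eq:moment}, and the others are $(1+o(1))\Xi$ by Lemma \ref{lem:speed}.
\end{proof}

\subsection{At and below the threshold.}

\begin{lemma}\label{lem:below}
Suppose $c\le c_*(q)$, and let $\gamma\in(0,1]$ solve $c_*(q^\gamma)=c$. There are $\tau_n\to\infty$ satisfying \eqref{eq:star} and Theorem \ref{thm:main}(3). If $\gamma=1$, they also satisfy \eqref{eq:lln}.
\end{lemma}
\begin{proof}
Let $\ell=w^2$, which satisfies \eqref{eq:regime}. Put $\theta=\gamma\log q$ and $x_c=\La'(\theta)$, so that $\La^*(x_c)=c$ and $x_c=(c+\La(\theta))/\theta$. Summation by parts gives
\begin{equation}\label{eq:eps}
\eps_m(j):=1-\E\phi_j(s_m)=\sum_{d=0}^jt^d\,\frac{(t;t)_j}{(t;t)_d}\,\Pr(s_m>j-d).
\end{equation}
We claim that whenever $\beta j\to x_c$,
\begin{equation}\label{eq:three}
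\frac{\eps_\ell(j+1)}{\eps_\ell(j)}\to q^{-\gamma},\qquad\frac{\eps_{2w}(j)}{\eps_\ell(j)}\to0,\qquad\text{and, if }\gamma=1,\quad\frac{\Pr(s_\ell>j)}{\eps_\ell(j)}\to0.
\end{equation}
The term $d=0$ of $\eps_\ell(j)$ is $e^{-(c+o(1))/\beta}$. Fix a small $\delta>0$. Apply the Chernoff bound with parameter $\theta-\eta$, and use $\log q\ge\theta$. The terms with $d\ge\delta/\beta$ then total at most
\[
\exp\big(-(c+\delta\eta-O(\eta^2)-o(1))/\beta\big),
\]
which is negligible for small $\eta>0$. Applying Theorem \ref{thm:ratio} to the other terms and letting $\delta\to0$ gives the first limit.

For the second, $s_\ell$ is at least the maximum of $\floor{w/2}$ independent copies of $s_{2w}$. For $d<\delta/\beta$ we have $\Pr(s_\ell>j-d)\to0$ uniformly, and hence $\Pr(s_{2w}>j-d)\le(C/w)\Pr(s_\ell>j-d)$. The remaining terms of $\eps_{2w}(j)$ are at most those of $\eps_\ell(j)$, so are negligible. For the third limit, when $\gamma=1$ Theorem \ref{thm:ratio} shows that every fixed $d$ contributes at least $((t;t)_\infty-o(1))\Pr(s_\ell>j)$ to \eqref{eq:eps}. This proves \eqref{eq:three}.

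Let $j^0$ be the least $j$ with $(n/\ell)\eps_\ell(j)\le1$. The function $\eps_\ell$ is nonincreasing, and by \eqref{eq:eps},
\[
(t;t)_\infty\Pr(s_\ell>j)\le\eps_\ell(j)\le(j+1)e^{-\theta j}\,\E e^{\theta s_\ell}.
\]
So Theorem \ref{thm:ldp} gives $\beta j^0\to x_c$. Define $\tau_n$ by $(\tau_nt^{j^0})^\gamma=(n/\ell)\eps_\ell(j^0)$. By \eqref{eq:three} the right side lies in $[q^{-\gamma}-o(1),1]$. Hence $j_n=j^0+O(1)$, which proves part (3), and
\begin{equation}\label{eq:calibrate}
(n/\ell)\,\eps_\ell(j_n+x)\to(\chi t^x)^\gamma\qquad\text{for each }x\in\Z.
\end{equation}
By Proposition \ref{prop:replace}, the relations \eqref{eq:three} and \eqref{eq:calibrate} also hold for $\tA$.

Next we factor \eqref{eq:product} over blocks. Fix $j=j_n+x$. Let $\Pi(m_0,m_1)$ be the product in \eqref{eq:product} formed from the matrix $\tA_{(m_0,m_1]}$ alone, with factors indexed by $m\in[m_0,m_1)$. Its mean is $1-\tilde\eps_{m_1-m_0}(j)$, and its factors with $m\ge m_0+w$ equal $(1-t^jW_m)_+$. All factors lie in $[0,1]$, so
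\[
\Big|\Pi(0,r\ell)-\prod_{i=0}^{r-1}\Pi(i\ell,(i+1)\ell)\Big|\le\sum_{i=1}^{r-1}\big(2-\Pi(i\ell,i\ell+w)-\Pi(i\ell-w,i\ell+w)\big).
\]
Disjoint blocks are independent, so $\E\phi_j(\ts_{r\ell})=(1-\tilde\eps_\ell(j))^r+O(r\tilde\eps_{2w}(j))$. Take $r=\floor{un/\ell}$ and $r=\floor{un/\ell}+1$. Then \eqref{eq:star} follows from \eqref{eq:three}, \eqref{eq:calibrate} and the monotonicity of $\ts_m$.

Finally let $\gamma=1$. There is a family of $O(n/\ell)$ intervals of length $\ell$ such that each interval in the definition of $S$ lies in one of them. By \eqref{eq:three} and \eqref{eq:calibrate}, $\Pr(S>j_n+x)\to0$ for every $x\in\Z$. This is the first limit in \eqref{eq:lln}. It lets us replace the product in \eqref{eq:product} by $\exp(-t^j\sum W_m)$, with an error tending to $0$ in probability. So by \eqref{eq:star} with $x=0$ and $x=-1$, the variable $V=\exp(-t^{j_n}\sum_{m<un}W_m)\in[0,1]$ satisfies $\E V\to e^{-u\chi}$ and $\E V^q\to e^{-qu\chi}$. Strict convexity of $v\mapsto v^q$ forces $V\to e^{-u\chi}$ in probability, which is the second limit in \eqref{eq:lln}.
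\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\tau_n$ from Lemma \ref{lem:above} or Lemma \ref{lem:below}. These lemmas give part (3), and together with Proposition \ref{prop:criterion} they give part (1). In case (2), tightness and \eqref{eq:frozen} follow from \eqref{eq:star}, as explained at the start of this section.

It remains to show that in case (2), no sequence $\tau'_n$ satisfies \eqref{eq:main} with $k=1$. Suppose that one did, with centerings $j'_n$. Along a subsequence we would have $s_n-j_n\to\cS_{\gamma,\chi}$ and $s_n-j'_n\to\cS_{1,\chi'}$ in law. Then $j_n-j'_n$ is bounded, and the two limit laws are translates of each other. But expanding the exponential in \eqref{eq:S} and using \eqref{eq:euler} gives
\[
\Pr(\cS_{\gamma,\chi}=x)=-\frac{(q^\gamma;t)_\infty}{(t;t)_\infty}\,\chi^\gamma q^{-\gamma x}+O(q^{-2\gamma x})\qquad\text{as }x\to+\infty.
\]
The leading coefficient is positive for $\gamma<1$ and zero for $\gamma=1$. So the two laws have different right tails, a contradiction.
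\end{proof}

\end{document}
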